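# An elementary proof of convergence for the phase-field reconstruction of material losses

Claude

*Autonomous unpublished manuscript*

**Abstract.** A theorem of Rondi states that an insulating material loss in a conductor can be recovered from one noisy boundary measurement by minimizing a phase-field functional. We give a short, self-contained proof, including the underlying uniqueness theorem. A single boundary-layer estimate, obtained by sliding the potential across the boundary, yields both uniqueness and the energy bound. We obtain strong rather than weak convergence of the currents, under a weaker condition on the parameters. One compactness property of the admissible class has to be made explicit. It is automatic for uniformly Lipschitz classes, and we show that the theorem is false without it.

## 1. The theorem

### Setting

Let $D\subset\Omega\subset\mathbb R^N$, $N\ge2$, be bounded Lipschitz domains. Let $\gamma,\tilde\gamma\subset\partial\Omega$ be closed sets with nonempty relative interior, at positive distance from $\Omega\setminus D$. A *conductor* is a Lipschitz domain $G$ with $D\subset G\subset\Omega$. The material loss $\Omega\setminus G$ may reach $\partial\Omega$.

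This covers the setting of [1], where $D=\tilde\Omega_1$ and $G=G_K$. The distance condition holds there because each point of $\gamma\cup\tilde\gamma$ has a neighbourhood whose intersection with $\Omega$ is connected, meets $D$ and misses $\partial D$.

Fix $s>N-1$. A *current* is a function $f\in L^s(\tilde\gamma)$ with zero mean. Given a conductor $G$ and a measurable weight $w$ with $0<\inf w\le w\le1$ and $w=1$ on $D$, there is a unique $u\in H^1(G)$ such that

$$\int_G w\nabla u\cdot\nabla\varphi=\int_{\tilde\gamma}f\varphi\quad\text{for all }\varphi\in H^1(G),\qquad\int_\gamma u=0.\tag{1}$$

Fix a current $f_0\not\equiv0$, and write $u_G$ for the solution with $w=1$ and $f=f_0$. The unknown conductor $G_0$ belongs to a given class $\mathcal B$ of conductors. Put $u_0=u_{G_0}$ and $g_0=u_0|_\gamma$, and extend both $u_0$ and $\nabla u_0$ by zero to $\Omega$. For $0<\varepsilon\le1$, the data are a current $f_\varepsilon$ and a function $g_\varepsilon$ with

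$$\|f_\varepsilon-f_0\|_{L^s(\tilde\gamma)}\le\varepsilon,\qquad\|g_\varepsilon-g_0\|_{L^2(\gamma)}\le\varepsilon.$$

Fix $0<c_1<c_2<1$. For $a>0$, let $H(a)$ be the set of $v\in H^1(\Omega;[0,1])$ such that $v=1$ on $D$ and, for some $G\in\mathcal B$,

$$v\ge c_2\ \text{ a.e. where }\operatorname{dist}(\cdot,\Omega\setminus G)>a,\qquad v\le c_1\ \text{ a.e. where }\operatorname{dist}(\cdot,G)>a.\tag{2}$$

Let $W\ge0$ be continuous and vanish exactly at $0$ and $1$. Let $\psi$ be continuous and nondecreasing, with $\psi(0)=0$, $\psi(1)=1$ and $\psi>0$ on $(0,1]$. Let $0<o_\eta\le1/2$ satisfy $o_\eta/\eta\to0$ as $\eta\to0$.

Given $\eta=\eta(\varepsilon)>0$, $a_\varepsilon>0$ and $v\in H(a_\varepsilon)$, set $w=(1-o_\eta)\psi(v)+o_\eta$. Let $u$ solve (1) on $\Omega$ with this weight and with $f=f_\varepsilon$. For fixed $a_2>0$ and $b\ge0$, define

$$\mathcal G_\varepsilon(v)=\frac{a_2}{\varepsilon^\beta}\int_\gamma|u-g_\varepsilon|^2+b\int_\Omega w|\nabla u|^2+\frac1\eta\int_\Omega W(v)+\eta\int_\Omega|\nabla v|^2,$$

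and put $\mathcal G_\varepsilon=+\infty$ outside $H(a_\varepsilon)$. This is the functional of [1], written there in the variable $1-v$. Since $v$ is defined almost everywhere, $\overline{\{v>c\}}$ means the essential closure.

We call $\mathcal B$ *compact* if every sequence in $\mathcal B$ has a subsequence $(G_n)$ such that, for some conductor $G$:

- **(B1)** $\overline{G_n}\to\overline G$ in the Hausdorff distance.
- **(B2)** There is a closed set $Z$ with $\mathcal H^{N-1}(Z)=0$ such that each compact subset of $G\setminus Z$ lies in $G_n$ for all large $n$.

**Theorem.** *Let $0<\beta\le2$ and $a_\varepsilon\ge\eta(\varepsilon)$. Suppose that $a_\varepsilon\to0$ and $\eta(\varepsilon)=O(\varepsilon^\beta)$ as $\varepsilon\to0$.*

*(i) The infima $\inf\mathcal G_\varepsilon$ are bounded uniformly for $0<\varepsilon\le1$.*

*(ii) Let $\mathcal B$ be compact and $\sup_\varepsilon\mathcal G_\varepsilon(v_\varepsilon)<\infty$. Let $w_\varepsilon$ and $u_\varepsilon$ be the weight and potential associated with $v_\varepsilon$. Then, as $\varepsilon\to0$:*

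- *$w_\varepsilon u_\varepsilon\to u_0$ and $v_\varepsilon\to\chi_{G_0}$ in $L^p(\Omega)$ for every $1\le p<\infty$;*
- *$w_\varepsilon\nabla u_\varepsilon\to\nabla u_0$ strongly in $L^2(\Omega)$;*
- *$\overline{\{v_\varepsilon>c\}}\to\overline{G_0}$ in the Hausdorff distance for every $c\in(c_1,c_2)$.*

### Comparison with Rondi's statement

Theorem 4.2 of [1] assumes $a_\varepsilon\ge2\eta$ and $\eta^{1-2/q}=O(\varepsilon^{\tilde q})$. Here $\beta\le\tilde q\le2$, and $q>2$ is an integrability exponent of $\nabla u_0$ that depends on the unknown conductor. These conditions imply ours, which do not involve the unknown. That theorem gives only weak convergence of $w_\varepsilon\nabla u_\varepsilon$. It also assumes a uniform perimeter bound on $\mathcal B$, which we do not need.

One point requires care. Definition 4.1 of [1] asks for a class of Lipschitz domains satisfying (B1), and does not state (B2).

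- If the class is understood to be *uniformly* Lipschitz, then (B1) implies (B2) with $Z=\emptyset$. Otherwise the exterior cone condition would give, for infinitely many $n$, balls of a fixed radius lying in $G$ and missing $G_n$. On this reading, our theorem contains Rondi's with no added hypothesis.
- If no uniformity is understood, then (i) still holds, but the convergence assertions of [1] are false, as Section 5 shows. The proof in [1] tacitly uses a property like (B2) when it concludes that the limit phase field equals $1$ on $G$ and that the limit potential belongs to $H^1(G)$.

### Previous work and what is new

The only earlier proof I know is Rondi's. Ring and Rondi [5] implement the method numerically, and [6, 7] study related methods for other equations. We keep Rondi's outline: construct a competitor, pass to a limit, and apply uniqueness. The ingredients change as follows.

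| Step | In [1] | Here |
|---|---|---|
| $L^\infty$ bound | Referred to [3] | Lemma 1 |
| Energy bound | Meyers' theorem and a construction adapted from [4, Prop. 4.5] | Lemma 2 and one test function |
| Limit of the phase fields | Modica's compactness theorem | $W(v_n)\to0$ a.e. |
| Limit of the potentials | Caccioppoli's inequality and the arguments of [4, Prop. 4.3] | Products of weakly and a.e. convergent sequences |
| Uniqueness | [2, Thms. 3.3 and 3.6] | Lemma 3, deduced from Lemma 2 |

Lemma 1 is Stampacchia's truncation argument [8]. Estimates like Lemma 2 are known from the boundary theory of Jerison and Kenig [9]; our direct proof is in the spirit of Savaré's variational translations [10]. Lemma 3 follows the classical Schiffer scheme, whose difficulty is an integration by parts on the difference of two Lipschitz domains. For obstacle scattering, Ramm [11] treats this with sets of finite perimeter and nontangential limits. We need neither.

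The proof uses only the basic theory of $H^1$ on Lipschitz domains, the analyticity of weakly harmonic functions, and one consequence of the area formula: a compact Lipschitz boundary meets almost every line in a given direction in finitely many points.

## 2. Two estimates

Since $s>N-1$, we can fix $m>2s'$ such that the trace $H^1(D)\to L^m(\partial D)$ is bounded. Here $s'=s/(s-1)$. Write $\|\cdot\|_m$ for the norm of $L^m(\partial D)$. By Poincaré's inequality,

$$\|z\|_{H^1(D)}+\|z\|_m\le C\Big(\|\nabla z\|_{L^2(D)}+\Big|\int_\gamma z\Big|\Big).\tag{3}$$

**Lemma 1.** *The solution of (1) satisfies*

$$\|\sqrt w\,\nabla u\|_{L^2(G)}+\|u\|_{L^\infty(G)}\le C\|f\|_{L^s(\tilde\gamma)},$$

*with $C$ independent of $G$, $w$ and $f$.*

*Proof.* Assume $\|f\|_{L^s}=1$. Testing with $u$ and using (3) gives $\|\sqrt w\,\nabla u\|_{L^2}+\|u\|_m\le C$.

For $k>0$, let $z=(u-k)^+$, and let $\mu(k)$ be the surface measure of $\{u>k\}\cap\partial D$. Then $\mu(k)\le Ck^{-m}$ and

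$$I(k):=\int_{\partial D}z\le\|z\|_m\,\mu(k)^{1-1/m}.$$

So for $k\ge k_0$, with $k_0$ a uniform constant, the last term of (3) can be absorbed on the left. Testing with $z$ then gives

$$\|z\|_m^2\le C\int_G w|\nabla z|^2=C\int_{\tilde\gamma}fz\le C\|z\|_m\,\mu(k)^{1/s'-1/m}.$$

Hence $I\le C\mu^\alpha$, where $\alpha=1+1/s'-2/m>1$. Since $I(k)=\int_k^\infty\mu$, we get $(I^{1-1/\alpha})'\le-1/C$ for almost every $k\ge k_0$ with $I(k)>0$. Also $I(k_0)\le C$, so $I(k)=0$ for some $k\le C$.

For this $k$ we have $\int_Gw|\nabla z|^2=\int_{\tilde\gamma}fz=0$. As $G$ is connected, $z=0$, that is, $u\le k$. The same argument applies to $-u$. ∎

Near a boundary point, after a rigid motion, a conductor $G$ is the region above the graph of a Lipschitz function $\ell$. Write points as $x=(y,\ell(y)+t)$. The coordinates $(y,t)$ are bi-Lipschitz and preserve volume. A *chart* is a neighbourhood $Q=\{|y|<\rho,\ |t|<\rho\}$ of the point in which $G$ is given by $t>0$. Put

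$$S_h=Q\cap\{0<t<h\}.$$

**Lemma 2.** *Let $u=u_G$. Every point of $\partial G\setminus\tilde\gamma$ has a chart $Q$, disjoint from $\tilde\gamma$, such that*

$$\int_{S_h}|\nabla u|^2\le Ch\qquad\text{for all }h>0.$$

*Proof.* Take concentric charts $Q\Subset Q'$ whose closures miss $\tilde\gamma$. Choose $0\le\zeta\in C_c^\infty(Q')$ with $\zeta=1$ on $Q$. It suffices to consider small $h$. Then

$$\Phi(x)=x+h\zeta(x)e_N$$

is a diffeomorphism of $\mathbb R^N$ that is the identity outside $Q'$ and does not decrease $t$. The set $S_h$ is the image of $Q\cap\{-h<t<0\}$, which misses $G$. Thus $\Phi(G)\subset G\setminus S_h$.

By (1), $u$ minimizes the Dirichlet integral among functions with the same trace on $\tilde\gamma$. Since $u\circ\Phi$ is such a function and $D\Phi=\mathrm{Id}+O(h)$,

$$\int_G|\nabla u|^2\le\int_G|\nabla(u\circ\Phi)|^2\le(1+Ch)\int_{G\setminus S_h}|\nabla u|^2.$$

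Rearranging proves the lemma. ∎

## 3. Uniqueness

**Lemma 3.** *If $G$ and $G'$ are conductors and $u_G=u_{G'}$ on $\gamma$, then $G=G'$.*

*Proof.* Write $u=u_G$ and $u'=u_{G'}$. Take a ball $B$ centred on $\gamma$ with $B\cap\partial\Omega\subset\gamma$ and $B\cap\Omega\subset D$. Extended by zero, $u-u'$ belongs to $H^1(B)$, and it is weakly harmonic by (1). It vanishes on the nonempty open set $B\setminus\overline\Omega$, hence on $B$. By analyticity, $u=u'$ on the component $U$ of $G\cap G'$ that contains $D$.

Let $\chi=\chi_{G\setminus U}$ and $F=\chi\nabla u$, extended by zero outside $G$. We claim that

$$\operatorname{div}F=0\quad\text{in }\mathbb R^N.\tag{4}$$

This suffices. Testing (4) with an $H^1(\mathbb R^N)$ extension of $u$ gives $\nabla u=0$ a.e. on $G\setminus U$, and in particular on the open set $G\setminus\overline{G'}$. Since $f_0\not\equiv0$, the harmonic function $u$ is nonconstant, so this open set is empty. By symmetry $\overline G=\overline{G'}$, and a Lipschitz domain is the interior of its closure.

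Claim (4) is local. The field $F$ vanishes outside $\overline G$ and near $\tilde\gamma$, so two cases remain.

*Points of $G$.* Since $G'$ is Lipschitz, such a point has a neighbourhood $V\subset G$ for which $V\cap G'$ is connected or empty. Then $V\cap U$ is either empty or equal to $V\cap G'$. Accordingly, on $V$ we have either $F=\nabla u$ or $F=\nabla u-\chi_{G'}\nabla u'$. Both fields are divergence-free in $V$ by (1). Thus $\operatorname{div}F=0$ in $G$.

*Points of $\partial G\setminus\tilde\gamma$.* Take a chart $Q$ from Lemma 2. The function $\chi$ is locally constant on $G\setminus\partial G'$, and almost every line $y=\text{const}$ meets $\partial G'$ in a finite set. Therefore the limit $\chi(y,0+)$ exists for almost every $y$.

Let $\varphi,\xi\in C_c^\infty(Q)$ and $\theta_h=\min(t^+/h,1)$. The functions $\theta_h\varphi$ and $\theta_h\xi$ belong to $H_0^1(G)$. Test $\operatorname{div}F=0$ with the first and $\Delta u=0$ with the second, and subtract:

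$$\int_G\theta_h\,(F\cdot\nabla\varphi-\nabla u\cdot\nabla\xi)=-\frac1h\int_{S_h}(\chi\varphi-\xi)\,\nabla u\cdot\nabla t.$$

By (1), $\int_G\nabla u\cdot\nabla\xi=0$, so the left side tends to $\int F\cdot\nabla\varphi$ as $h\to0$. The Cauchy–Schwarz inequality, Lemma 2 and dominated convergence give

$$\Big|\int F\cdot\nabla\varphi\Big|^2\le C\lim_{h\to0}\frac1h\int_{S_h}|\chi\varphi-\xi|^2=C\int_{|y|<\rho}|\chi(y,0+)\varphi(y,0)-\xi(y,0)|^2\,dy.$$

The constant does not depend on $\xi$, and the functions $\xi(\cdot,0)$ are dense in $L^2(\{|y|<\rho\})$. Hence $\int F\cdot\nabla\varphi=0$, which proves (4). ∎

## 4. Proof of the theorem

### Part (i)

Let $d=\operatorname{dist}(\cdot,G_0)$ and $T_h=\{x\in\Omega\setminus G_0:d(x)<h\}$. The compact set $\Sigma=\overline{G_0}\cap\overline{\Omega\setminus G_0}$ lies in $\partial G_0\setminus\tilde\gamma$. Cover it by finitely many charts $Q_i$ from Lemma 2, and take $\zeta_i\in C_c^\infty(Q_i)$ with $\sum\zeta_i=1$ near $\Sigma$. Let $R_i$ be the reflection $(y,t)\mapsto(y,-t)$ of $Q_i$. The usual extension

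$$\bar u=u_0\ \text{ on }G_0,\qquad\bar u=\sum_i\zeta_i\,(u_0\circ R_i)\ \text{ on }\Omega\setminus G_0$$

belongs to $H^1(\Omega)$. For small $h$, the supports of the $\zeta_i$ cover $T_h$, and $|t|\le Ch$ on $T_h\cap\operatorname{supp}\zeta_i$. Lemma 2 and the boundedness of $u_0$ therefore give

$$|T_h|+\int_{T_h}|\nabla\bar u|^2\le Ch\tag{5}$$

for small $h$, and hence for all $h>0$.

Take $v=(1-d/\eta)^+$. It satisfies (2) with $G=G_0$, so $v\in H(a_\varepsilon)$. The last two terms of $\mathcal G_\varepsilon(v)$ are at most $C|T_\eta|/\eta\le C$. Lemma 1 bounds the second term. It also bounds the first term when $\varepsilon$ stays away from $0$.

It remains to bound the first term for small $\varepsilon$. We have $w=1$ on $G_0$, $w\le1$ on $T_\eta$, and $w=o_\eta$ elsewhere. By (5),

$$\int_{\Omega\setminus G_0}w|\nabla\bar u|^2\le C(\eta+o_\eta)\le C\eta.$$

Test the equations for $u$ and $u_0$ with $z=u-\bar u$ and subtract. Using (3) and $\int_\gamma z=0$, we obtain

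$$\int_\Omega w|\nabla z|^2=\int_{\tilde\gamma}(f_\varepsilon-f_0)z-\int_{\Omega\setminus G_0}w\nabla\bar u\cdot\nabla z\le C(\varepsilon+\sqrt\eta)\,\|\sqrt w\,\nabla z\|_{L^2(\Omega)}.$$

By (3) again, $\|u-g_0\|_{L^2(\gamma)}\le C(\varepsilon+\sqrt\eta)$. Hence

$$\int_\gamma|u-g_\varepsilon|^2\le C(\varepsilon^2+\eta)\le C\varepsilon^\beta.\qquad∎$$

### Part (ii)

It suffices to show that every sequence $\varepsilon_n\to0$ has a subsequence along which the conclusions hold. We pass to subsequences freely, and write $v_n,w_n,u_n$ for the corresponding functions.

*The phase fields.* Choose $G_n\in\mathcal B$ for which $v_n$ satisfies (2). We may assume (B1) and (B2). Since $a_{\varepsilon_n}\to0$, for each compact $L\subset G\setminus Z$ and each $\delta>0$ we have, for large $n$,

$$v_n\ge c_2\ \text{ a.e. on }L,\qquad v_n\le c_1\ \text{ a.e. where }\operatorname{dist}(\cdot,G)>\delta.\tag{6}$$

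For the first inequality, apply (B2) to a compact neighbourhood of $L$.

Taking for $L$ a finite union of closed balls that is $\delta$-dense in $\overline G$, we see that $\overline{\{v_n>c\}}\to\overline G$ for every $c\in(c_1,c_2)$. Also $\int_\Omega W(v_n)\le C\eta(\varepsilon_n)\to0$, so we may assume that $W(v_n)\to0$ a.e. Together with (6) and $|\partial G\cup Z|=0$, this gives

$$v_n\to\chi_G\quad\text{and}\quad w_n\to\chi_G\qquad\text{a.e. in }\Omega.\tag{7}$$

*The potentials.* By Lemma 1, $u_n$ is bounded in $L^\infty(\Omega)$ and in $H^1(D)$, and we may assume that $\sqrt{w_n}\,\nabla u_n\rightharpoonup E$ in $L^2(\Omega)$. By (6), eventually $w_n\ge\psi(c_2)>0$ on each compact subset of $G\setminus Z$. By Rellich's theorem we may therefore assume that $u_n$ converges to a bounded function $u$ a.e. in $G$, weakly in $H^1_{\rm loc}(G\setminus Z)$, and weakly in $H^1(D)$.

Weak $L^2$ convergence is preserved under multiplication by a uniformly bounded, a.e. convergent sequence. Applying this twice with the factor $\sqrt{w_n}$ gives first $E=\nabla u$ on $G\setminus Z$, and then

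$$w_n\nabla u_n\rightharpoonup\chi_G\nabla u\quad\text{in }L^2(\Omega).\tag{8}$$

In particular $u\in H^1(G\setminus Z)$. This space equals $H^1(G)$, because almost every line parallel to a coordinate axis misses $Z$.

*Identification.* Every function in $H^1(G)$ extends to $H^1(\Omega)$. So (8) lets us pass to the limit in (1), and $u=u_G$. The traces of $u_n$ converge weakly in $L^m(\partial D)$, while $\|u_n-g_{\varepsilon_n}\|_{L^2(\gamma)}^2\le C\varepsilon_n^\beta$. Thus $u_G=g_0$ on $\gamma$, and Lemma 3 gives $G=G_0$.

The $L^p$ convergence of $v_n$ and $w_nu_n$ now follows from (7) and dominated convergence. Finally,

$$\|w_n\nabla u_n\|_{L^2(\Omega)}^2\le\int_\Omega w_n|\nabla u_n|^2=\int_{\tilde\gamma}f_{\varepsilon_n}u_n\longrightarrow\int_{\tilde\gamma}f_0u_0=\|\nabla u_0\|_{L^2(\Omega)}^2,$$

so the convergence in (8) is strong. ∎

## 5. Condition (B2) cannot be omitted

This section is not part of the proof. We show that all three convergence assertions of [1, Theorem 4.2] fail if Definition 4.1 there is read without any uniformity. The mechanism is a partly insulating layer, as in Rondi's Neumann-sieve example for cracks [1, Example 5.6].

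Use polar coordinates $(r,\vartheta)$ in $\mathbb R^2$, and fix $R\ge4$. Let

$$\Omega=\{1<r<2R\},\quad D=\{1<r<3/2\},\quad G_0=\{1<r<R\},\quad\gamma=\tilde\gamma=\{r=1\}.$$

Take $f_0=\cos\vartheta$, exact data, and any parameters allowed in [1]; in particular $a_\varepsilon\ge2\eta$. Separation of variables gives

$$g_0=\lambda_R\cos\vartheta,\qquad\lambda_R=\frac{R^2+1}{R^2-1}\le\frac{17}{15}.$$

For $n\ge2$, obtain $G_n$ from $\Omega$ by removing $n$ closed discs of radius $n^{-2}$, with centres equally spaced on $\{r=2\}$. Put $\mathcal B=\{\Omega,G_0,G_2,G_3,\dots\}$. These domains are Lipschitz, their perimeters are bounded, the defects stay at distance at least $1/4$ from $D$, and $\overline{G_n}\to\overline\Omega$. So $\mathcal B$ satisfies the literal definition in [1]. Condition (B2) fails only because the exceptional set $\{r=2\}$ has positive length.

Fix a cutoff $\sigma\in C_c^\infty((-1,1);[0,1])$ equal to $1$ on $[-1/2,1/2]$. For small $\varepsilon$, set

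$$v^\tau=1-\tau\,\sigma\big((r-2)/\eta\big),\qquad0\le\tau\le1.$$

Each $v^\tau$ belongs to $H(a_\varepsilon)$. Indeed, for large $n$ the layer $\{|r-2|<\eta\}$ lies within $2\eta$ of the holes of $G_n$, and all of $\Omega$ lies within $2\eta$ of $G_n$.

The weight is radial, so the potential has trace $\lambda(\tau)\cos\vartheta$ on $\gamma$. The function $\lambda$ is continuous, and $\lambda(0)=\lambda_{2R}<\lambda_R$.

For $\tau=1$, take $\varphi=\kappa(r)r^{-1}\cos\vartheta$, where $\kappa=1$ for $r\le2$, $\kappa=0$ for $r\ge2+\eta/2$, and $\kappa$ is affine in between. On this transition region $w=o_\eta$. Expanding $\int w|\nabla(u-\varphi)|^2\ge0$ gives

$$\pi\lambda(1)\ge2\int_\gamma f_0\varphi-\int_\Omega w|\nabla\varphi|^2\ge2\pi-\frac{3\pi}4-C\frac{o_\eta}{\eta}.$$

Since $5/4>17/15$, we have $\lambda(1)>\lambda_R$ for small $\varepsilon$. So $\lambda(\tau)=\lambda_R$ for some $\tau$. The phase field $v_\varepsilon=v^\tau$ fits the data exactly, and

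$$\mathcal G_\varepsilon(v_\varepsilon)\le b\pi\lambda_R+C.$$

Nevertheless, $\overline{\{v_\varepsilon>c\}}\to\overline\Omega\ne\overline{G_0}$. Moreover, $w_\varepsilon u_\varepsilon$ and $w_\varepsilon\nabla u_\varepsilon$ are harmonic on $\{3<r<2R\}$, and so are their weak limits. These limits cannot be $u_0$ or $\nabla u_0$, which vanish for $r>R$ but not identically for $3<r<R$.
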